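\documentclass[a4paper,pre,preprint,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Hamiltonian discretisation of the sine-Gordon equation\\
with stable sliding kinks and elastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barashenkov and van Heerden found a discrete sine-Gordon equation whose kinks slide at any velocity but collide inelastically. We show that the same kinks solve a three-point Hamiltonian lattice which conserves both energy and momentum. For every lattice spacing we prove that these kinks minimise the energy at fixed momentum, that any number of kinks and antikinks collide elastically, and that all the moving kinks and multikinks are orbitally stable in the energy space. The lattice is a staggered real form of the elliptic Toda chain. It also carries exact breathers.
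\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The kinks of the sine-Gordon equation
\be
\theta_{tt}-\theta_{xx}+\sin\theta=0
\label{sG}
\ee
behave like particles. They travel freely, withstand perturbations and emerge from collisions unchanged. A spatial lattice normally spoils this behaviour. In the Frenkel-Kontorova chain \cite{BK}, a kink at rest is pinned by the Peierls-Nabarro barrier, and a moving kink loses energy to phonons \cite{PK}.

The pinning can be removed by a suitable choice of discretisation. Speight and Ward \cite{SW} did this by preserving the Bogomolny bound on the static energy. Further {\it exceptional} lattices were obtained from two-point invariants \cite{K} and one-dimensional maps \cite{BOP}. Radiationless motion, or {\it sliding}, is harder to achieve, and is usually found only at isolated values of the velocity or of the parameters \cite{Z,FZK,OPB,AMP}.

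Barashenkov and van Heerden \cite{BvH} overcame this restriction. Their equation
\be
\frac{\ddot\theta_n}{4}\cos\frac{\theta_{n+1}-\theta_{n-1}}{4}
=\frac1{h^2}\sin\frac{\theta_{n+1}-2\theta_n+\theta_{n-1}}{4}
-\frac12\sin\frac{\theta_n}{2}\cos\frac{\theta_{n+1}+\theta_{n-1}}{4}
\label{old}
\ee
has, for each real $\omega$, the solution
\be
\theta_n=4\arctan e^{kn-\omega t-\xi},\qquad
4\sinh^2\frac k2=h^2(1+\omega^2),\quad k>0.
\label{kink}
\ee
(Their velocity parameter is $\omega/\sqrt{1+\omega^2}$.) No Hamiltonian, conservation law or stability result was given for Eq.\eqref{old}, and its kink-antikink collisions were found numerically to be inelastic. Exact moving kinks are also known in a multiparameter family of $\phi^4$ lattices, but not in its Hamiltonian members \cite{DK}.

Elastic collisions do occur in the integrable discretisations of Eq.\eqref{sG}. Those of Hirota and Orfanidis \cite{HO} discretise the characteristic coordinates, and so do not describe a chain evolving in continuous laboratory time. The Hamiltonian model of Izergin and Korepin \cite{IK} is defined through a lattice $L$-operator; Tarasov \cite{T} constructed its solitons and their scattering. However, we know of no published proof that a moving kink is nonlinearly stable in this or any other Hamiltonian sine-Gordon chain.

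Our aim is to obtain all three particle-like properties in a single explicit three-point equation. The equation is
\be
\ddot\theta_n+\sin\theta_n=
\left(\frac4{h^2}+\frac{\dot\theta_n^2}{4}+\sin^2\frac{\theta_n}{2}\right)
\left(\tan\frac{\theta_{n+1}-\theta_n}{4}-\tan\frac{\theta_n-\theta_{n-1}}{4}\right).
\label{new}
\ee
It approximates Eq.\eqref{sG} with an error $O(h^2)$ and has the same phonons as the Frenkel-Kontorova chain. All our results hold for every $h>0$.

The paper is organised as follows. In section \ref{Model} we derive Eq.\eqref{new} from the kinks \eqref{kink}, find its energy and momentum, and relate it to the elliptic Toda chain. Section \ref{Bound} extends the Bogomolny bound to moving kinks. Multikinks and breathers are constructed in section \ref{Multi}, and the stability of the kinks and multikinks is proved in section \ref{Stab}. Section \ref{Concl} collects the results.

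\section{The model and its sliding kinks}
\label{Model}

\subsection{Derivation from a one-dimensional map}

As in Ref.\cite{BvH}, we combine a map in $n$ with a first-order flow in $t$ and eliminate the velocity. The difference lies in how it is eliminated. Let
\[
u_n=\frac{\theta_n}{4},\quad v_n=\dot u_n,\quad m=\frac h2,\quad
T_n=\tan(u_{n+1}-u_n),\quad D_n=1+h^2v_n^2+m^2\sin^22u_n,
\]
and
\[
s=\sinh\frac k2,\qquad c=\cosh\frac k2,\qquad \nu=\frac{h\omega}{2}.
\]
The relation between $k$ and $\omega$ becomes $s^2=\nu^2+m^2$.

The kink \eqref{kink} satisfies
\be
\tan u_{n+1}=e^k\tan u_n,\qquad \dot u_n=-\frac\omega2\sin2u_n.
\label{map}
\ee
With $\chi=kn-\omega t-\xi$ we have $\sin2u_n=\sech\chi$, $\cos2u_n=-\tanh\chi$ and $T_n=s\sech(\chi+k/2)$. Hence
\[
(1+s^2\sin^22u_n)(T_n-T_{n-1})=s^2\sin4u_n.
\]
The flow in \eqref{map} gives $1+s^2\sin^22u_n=D_n$ and $s^2\sin4u_n=h^2\ddot u_n+m^2\sin4u_n$. Thus every kink \eqref{kink}, and every antikink $-\theta_n$, solves
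\be
h^2\ddot u_n+m^2\sin4u_n=D_n(T_n-T_{n-1}),
\label{eq}
\ee
which is Eq.\eqref{new}.

The velocity of the kink is $V=h\omega/k$. Since
\[
\frac\omega k\frac{dk}{d\omega}=\frac{h^2\omega^2}{k\sinh k}<\frac{2\tanh(k/2)}{k}<1,
\]
$V$ is a strictly increasing function of $\omega$. As $k$ grows only logarithmically with $|\omega|$, each real velocity occurs exactly once.

\subsection{Energy and momentum}
\label{EP}

Consider the Lagrangian $\sum_n[\,l(u_n,v_n)-\ln(1+T_n^2)]$, where
\[
l(u,v)=\frac{2hv}{\sqrt r}\arctan\frac{hv}{\sqrt r}-\ln(r+h^2v^2),\qquad r=1+m^2\sin^22u.
\]
Here $l_{vv}=2h^2/D$ and $vl_v-l=\ln D$. The Euler-Lagrange equation is
$l_{vv}\dot v_n+\partial_u\ln D_n=2(T_n-T_{n-1})$, which is Eq.\eqref{eq}. As $l_{vv}>0$, the Legendre transformation is regular. The Hamiltonian is the energy
\be
E=\sum_n\left[\ln D_n+\ln(1+T_n^2)\right].
\label{E}
\ee
Each term is nonnegative, and its time derivative is $2(T_nv_{n+1}-T_{n-1}v_n)$.

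The momentum
\be
P=-\sum_nv_n(T_n+T_{n-1})
\label{P}
\ee
is conserved as well. Indeed, use \eqref{eq} and $\dot T_n=(1+T_n^2)(v_{n+1}-v_n)$, and sum by parts. The terms containing $v$ cancel, leaving
\[
h^2\dot P=m^2\sum_n\left[T_n^2(\sin^22u_{n+1}-\sin^22u_n)+T_n(\sin4u_{n+1}+\sin4u_n)\right].
\]
With $d=u_{n+1}-u_n$, the summand is
\[
\sin2(u_n+u_{n+1})\,(\tan^2d\,\sin2d+2\tan d\,\cos2d)=\sin2(u_n+u_{n+1})\sin2d.
\]
This equals $\sin^22u_{n+1}-\sin^22u_n$, so the sum vanishes. In the continuum limit, $8E/h$ and $8P$ become the usual energy and momentum of Eq.\eqref{sG}.

By a {\it state} we mean a pair $X=(u,v)$ of real sequences with $|u_{n+1}-u_n|<\pi/2$, $E<\infty$, and $u_n\to0$ as $n\to-\infty$. Let $\|\cdot\|$ denote the $\ell^2$ norm. From \eqref{E},
\be
\|T\|^2+h^2\|v\|^2+m^2\|\sin2u\|^2\le e^E-1.
\label{apriori}
\ee
Therefore $u_n\to Q\pi/2$ as $n\to+\infty$, where the integer $Q$ is the topological charge. The states of a given charge form an open subset of an affine space, with the distance
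\[
\|X-X'\|=\left(\|u-u'\|^2+\|v-v'\|^2\right)^{1/2}.
\]
Eq.\eqref{eq} is a smooth ordinary differential equation on this set, and the sums used above converge absolutely. By \eqref{apriori}, the local existence time has a lower bound depending only on $E$ and $h$. Consequently, {\it every state generates a unique solution for all $t$, along which $E$, $P$ and $Q$ are constant.}

If $E$ is small, \eqref{apriori} forces every $u_n$ to be close to $0$, and so $\|X\|^2\le CE$. Conversely, $E\le C\|X\|^2$ for small $X$. Thus small solutions obey
\be
\sup_t\|X(t)\|\le C\|X(0)\|.
\label{vac}
\ee

\subsection{Relation to the elliptic Toda chain}

The substitution $q_n=(-1)^ne^{2iu_n}$ turns Eq.\eqref{eq} into
\be
\ddot q_n=\left[\dot q_n^2-R(q_n)\right]
\left(\frac1{q_n-q_{n+1}}+\frac1{q_n-q_{n-1}}\right)+\frac12R'(q_n),
\label{toda}
\ee
with $R(q)=4q^2/h^2-(q^2-1)^2/4$. This is the elliptic Toda chain, which appears in Yamilov's classification \cite{Y}. Krichever \cite{Kr} gave its Hamiltonian theory and solved the periodic problem. For its zero-curvature and B\"acklund structure see Ref.\cite{AS}.

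Thus neither Eq.\eqref{toda} nor its integrability is new. What we have not found in the literature is that it has a real form of positive energy which discretises Eq.\eqref{sG} and carries the kinks \eqref{kink}. The results below concern this real form, and their proofs do not rely on the theory of Eq.\eqref{toda}.

\section{A Bogomolny bound for moving kinks}
\label{Bound}

The argument of Speight and Ward \cite{SW} identifies a static kink as a minimum of the energy. In this section we do the same for the whole family \eqref{kink}.

We shall repeatedly use the identity
\be
[f(\alpha)+f(\beta)]\tan(\beta-\alpha)=\tfrac12[f'(\alpha)-f'(\beta)],
\label{trig}
\ee
valid when $f(\alpha)$ is a linear combination of $\cos2\alpha$ and $\sin2\alpha$. For a state of odd charge it gives $\sum_n\sin2u_n\,(T_n+T_{n-1})=2$. Hence
\be
h(P+i)=\sum_n(-hv_n+im\sin2u_n)(T_n+T_{n-1}).
\label{Pi}
\ee
Merge the sites and the bonds into one sequence,
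\[
a_{2n}=|hv_n+im\sin2u_n|,\qquad a_{2n+1}=|T_n|.
\]
Then $E=\sum_j\ln(1+a_j^2)$, while \eqref{Pi} implies $h\sqrt{1+P^2}\le\sum_ja_ja_{j+1}$.

Now put $y_j=e^{-E/2}\prod_{l\le j}(1+a_l^2)$. This sequence grows from $e^{-E/2}$ to $e^{E/2}$ and satisfies
\be
\frac{a_j^2}{y_j}=\frac1{y_{j-1}}-\frac1{y_j},\qquad a_{j+1}^2y_j=y_{j+1}-y_j.
\label{tele}
\ee
Both expressions sum to $2\sinh(E/2)$. Therefore
\be
2\sinh\frac E2=\sum_ja_ja_{j+1}+\frac12\sum_j\frac{(a_j-y_ja_{j+1})^2}{y_j},
\label{squares}
\ee
and we obtain
\be
2\sinh\frac E2\ \ge\ h\sqrt{1+P^2}.
\label{bound}
\ee

For the kink \eqref{kink} at $t=0$ we have $a_j=s\sech\chi_j$, where $\chi_j=kj/2-\xi$. Then
\[
1+a_j^2=\frac{\cosh\chi_{j+1}\cosh\chi_{j-1}}{\cosh^2\chi_j},\qquad
-v_n(T_n+T_{n-1})=\frac\omega2(\tanh\chi_{2n+1}-\tanh\chi_{2n-1}).
\]
So $E=k$ and $P=\omega$, and the bound is attained.

Conversely, suppose that equality holds in \eqref{bound}, and set $k=E$, $\omega=P$. Then $a_j=y_ja_{j+1}$, so all the $a_j$ are positive. The two expressions in \eqref{tele} coincide, which makes $y_{j+1}+1/y_j$ independent of $j$. We arrive at the one-dimensional map
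\[
y_{j+1}=2\cosh(k/2)-1/y_j.
\]
Its orbits in the interval $(e^{-k/2},e^{k/2})$ are $y_j=\cosh\chi_{j+1}/\cosh\chi_j$, with $\xi$ real. Hence $|T_n|=s\sech\chi_{2n+1}$.

Equality also requires that the products of $-hv_n+im\sin2u_n$ with $T_n$ and with $T_{n-1}$ be positive multiples of $P+i$. So all the $T_n$ have the same sign, and $v_n=-(\omega/2)\sin2u_n$. The state is therefore a kink or an antikink.

We have proved that {\it every state of odd charge satisfies \eqref{bound}, with equality precisely for the kinks \eqref{kink} with $\omega=P$ and their antikinks.} In the continuum limit, \eqref{bound} is the relativistic inequality $(8E/h)^2\ge8^2+(8P)^2$.

\section{Exact multikink solutions}
\label{Multi}

Choose $N$ triples of complex numbers $(\omega_j,k_j,b_j)$, with distinct $\omega_j$ and
\[
4\sinh^2(k_j/2)=h^2(1+\omega_j^2),\qquad \re k_j>0.
\]
Assume that the set of triples is invariant under complex conjugation. For real $x$ and $t$ define
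\be
F(x,t)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}e_j\prod_{\substack{j,l\in I\\ j<l}}\gamma_{jl}^2,
\qquad e_j=ib_je^{k_jx-\omega_jt},\qquad
\gamma_{jl}=\frac{h(\omega_j-\omega_l)}{2\sinh\frac{k_j+k_l}{2}}.
\label{F}
\ee
We are going to show that {\it $F$ has no zeros, and that
\be
\theta_n(t)=4\arg F(n,t)
\label{sol}
\ee
solves Eq.\eqref{new}.} Here $\arg F$ is the branch which is continuous in $x$ and vanishes at $x=-\infty$.

The form \eqref{F} is Hirota's \cite{H}; sums of this kind with parameters on an elliptic curve are known for the Landau-Lifshitz equation \cite{DJKM}. Our proof uses the standard uniqueness argument for Baker-Akhiezer functions (see e.g. Ref.\cite{Kr}).

\subsection{Two identities}

Let $z=e^{k/2}$, so that $c=(z+z^{-1})/2$ and $s=(z-z^{-1})/2$. The relation $\nu^2=s^2-m^2$ defines a compact elliptic curve with points $\lambda=(z,\nu)$. It has four points at infinity, $\infty_\pm$ and $0_\pm$, where $z=\infty$ or $z=0$ and $\nu=\pm s+O(1/s)$. It also has two commuting involutions,
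\[
\hat\lambda=(1/z,-\nu),\qquad \lambda^*=(-z,\nu).
\]
Let $\lambda_j=(e^{k_j/2},h\omega_j/2)$ and
\[
\gamma_j(\lambda)=\frac{\nu-\nu_j}{sc_j+cs_j}=\frac{sc_j-cs_j}{\nu+\nu_j}.
\]
Then $\gamma_j(\hat\lambda)=1/\gamma_j(\lambda)$, $\gamma_j(\lambda^*)=-\gamma_j(\lambda)$ and $\gamma_l(\lambda_j)=\gamma_{jl}$. The zeros of $\gamma_j$ are $\lambda_j,\lambda_j^*$ and its poles are $\hat\lambda_j,\hat\lambda_j^*$; all are simple. These $4N$ points are distinct.

Let $G(x,\lambda)$ be the result of replacing each $e_j$ in $F$ by $\gamma_j(\lambda)e_j$. A star on $F$ or $G$ will denote the replacement of each $e_j$ by $-e_j$. Thus $F^*=\bar F$, and $G^*=\bar G$ when $\lambda$ is real. Near $\infty_+$ we have $\gamma_j=z_j^{-1}[1-h\omega_j/z+O(z^{-2})]$. Together with $\gamma_j(\hat\lambda)=1/\gamma_j(\lambda)$, this gives
\be
\begin{aligned}
G(x,\lambda)&=F(x-\tfrac12)+hz^{-1}\dot F(x-\tfrac12)+O(z^{-2})&&\text{near }\infty_+,\\
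G(x,\lambda)&=F(x+\tfrac12)-hz\,\dot F(x+\tfrac12)+O(z^{2})&&\text{near }0_+.
\end{aligned}
\label{exp}
\ee
At $\infty_-$ and $0_-$ the values of $G$ are $F^*(x-\frac12)$ and $F^*(x+\frac12)$, respectively.

Write $G=A+\gamma_je_jB$, where $A$ and $B$ do not contain $e_j$. Both $A$ and $B$ are sums of the form \eqref{F} over the remaining indices, with $e_l$ replaced by $\gamma_le_l$ and by $\gamma_{jl}^2\gamma_le_l$, respectively. For $\zeta=\lambda_j$ or $\lambda_j^*$ it follows that $B(\hat\zeta)=A(\zeta)=G(\zeta)$. So $g=G$ satisfies
\be
(g/\gamma_j)(\hat\zeta)=e_j(x)\,g(\zeta),\qquad \zeta=\lambda_j,\lambda_j^*,\quad j=1,\dots,N.
\label{res}
\ee
The function $G^*$ satisfies \eqref{res} with $-e_j$ in place of $e_j$.

Consider first $G(\lambda)G^*(\hat\lambda)+G^*(\lambda)G(\hat\lambda)$. By \eqref{res}, its poles at the points $\hat\zeta$ cancel; by symmetry, so do those at the points $\zeta$. It is therefore constant, and its value can be read off at $\infty_+$. For real $\lambda$ this yields our first identity,
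\be
\re\left[G(x,\lambda)\,\overline{G(x,\hat\lambda)}\right]=\tau(x),\qquad
\tau(x)\equiv\re\left[F(x+\tfrac12)\bar F(x-\tfrac12)\right].
\label{W}
\ee
The vanishing of the $1/z$ term at $\infty_+$ gives, in addition,
\be
\re\left[\dot F(x)\bar F(x+1)-F(x)\dot{\bar F}(x+1)\right]=0.
\label{W1}
\ee

Next, with $F=F(x)$, consider
\begin{multline}
Z(\lambda)=\left[cFF^*+\tfrac h2(\dot FF^*-F\dot F^*)\right]G(x-\tfrac12,\lambda)\\
+\tfrac12\left[(s+\nu)F^2+(s-\nu)F^{*2}\right]G^*(x-\tfrac12,\lambda)
-z\,\tau(x-\tfrac12)\,G(x+\tfrac12,\lambda).
\label{Zdef}
\end{multline}
Under $\lambda\to\hat\lambda$, $c$ is even while $s$ and $\nu$ are odd. Also $e_j(x+\frac12)=z_j^2e_j(x-\frac12)$. Hence each of the three terms satisfies \eqref{res} at the point $x-\frac12$.

At $\infty_+$, Eq.\eqref{exp} shows that the coefficient of $z$ in $Z$ is
\[
\tfrac12F\left[F^*F(x-1)+FF^*(x-1)\right]-\tau(x-\tfrac12)F=0.
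\]
At $0_+$, the coefficient of $1/z$ is $\frac12(F^2F^*-F^2F^*)=0$. The poles at $\infty_-$ and $0_-$ cancel in the same way, with $F$ and $F^*$ interchanged. Finally,
\[
Z(0_+)=\tfrac h2\left[-FF^*\dot F+(\dot FF^*-F\dot F^*)F+F^2\dot F^*\right]=0.
\]

Thus $Z$ lies in the finite-dimensional space of functions which vanish at $0_+$ and have at most simple poles, located at the points $\hat\zeta$. When all $e_j=0$, the conditions \eqref{res} remove these poles, so their only solution in this space is zero. Injectivity of a linear map is an open condition, and so the same is true for small $e_j$. Since $Z$ is polynomial in the $e_j$, we obtain our second identity,
\be
Z(\lambda)\equiv0.
\label{Z0}
\ee

\subsection{Regularity and the equation of motion}
\label{Reg}

Take a real $\lambda$ different from the $4N$ points above. The first two terms of \eqref{Zdef} are then the image of $G(x-\frac12,\lambda)$ under a real-linear map of the complex plane,
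\[
M_\lambda\psi=\left[c|F|^2+ih\im(\dot F\bar F)\right]\psi+\left[s\re F^2+i\nu\im F^2\right]\bar\psi.
\]
Note that $M_\lambda(i\psi)=iM_{\hat\lambda}\psi$. By \eqref{Z0}, $M_\lambda$ takes the pair $G(\lambda),\,iG(\hat\lambda)$ at $x-\frac12$ to $\tau(x-\frac12)$ times the pair $zG(\lambda),\,iz^{-1}G(\hat\lambda)$ at $x+\frac12$. By \eqref{W}, each pair spans the oriented area $\tau$. Compare the areas and cancel one factor of $\tau(x-\frac12)$, which is analytic and not identically zero. The result is
\be
\tau(x-\tfrac12)\,\tau(x+\tfrac12)=\det M_\lambda
=|F|^4+h^2[\im(\dot F\bar F)]^2+m^2[\im F^2]^2.
\label{det}
\ee

Fix $t$. As $x\to-\infty$, both $F$ and $\tau$ tend to $1$. If $F$ had a zero, it would have a smallest one, $x_0$, and then $\tau(x_0-\frac12)=0$. This contradicts \eqref{det} at $x=x_0-1$. Hence $F\neq0$ everywhere. By \eqref{det}, $\tau$ has no zeros either, and so $\tau>0$. This conclusion is valid even if some of the $b_j$ vanish.

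Write $F=e^{\rho+iu}$. Positivity of $\tau$ and continuity in $x$ give $|u(x+1)-u(x)|<\pi/2$. Equations \eqref{det} and \eqref{W1} become
\begin{align}
\rho_{n+1}-2\rho_n+\rho_{n-1}&=\ln D_n+\tfrac12\ln(1+T_n^2)+\tfrac12\ln(1+T_{n-1}^2),
\label{rho1}\\
\dot\rho_{n+1}-\dot\rho_n&=(v_n+v_{n+1})T_n.
\label{rho2}
\end{align}
Differentiating \eqref{rho1} and using \eqref{rho2}, we find $\dot D_n=2v_nD_n(T_n-T_{n-1})$. That is,
\[
v_n\left[h^2\ddot u_n+m^2\sin4u_n-D_n(T_n-T_{n-1})\right]=0.
\]
Both factors are real-analytic on the real vector space of admissible amplitudes $b$. The part of $v_n$ linear in $b$ is $-\sum\omega_jb_je^{k_jn-\omega_jt}$. If some $\omega_j\ne0$, this is not identically zero, and so the second factor vanishes. The only other case is the static kink, treated in section \ref{Model}. Thus \eqref{sol} solves Eq.\eqref{new}.

If all $b_j\neq0$, the term of \eqref{F} containing every $e_j$ dominates as $x\to+\infty$. Summing \eqref{rho1} and \eqref{rho2} over $n$ then gives
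\be
E=\sum_jk_j,\qquad P=\sum_j\omega_j.
\label{EPN}
\ee

\subsection{Collisions and breathers}

Let $\omega_1<\dots<\omega_N$ be real, $k_j>0$, and $b_j=\sigma_je^{-\xi_j}$ with $\sigma_j=\pm1$. We call the solution \eqref{sol} an {\it $N$-kink}. The velocities $h\omega_j/k_j$ increase with $j$, so the points $x_j=\omega_jt/k_j$ move apart linearly as $t\to\pm\infty$.

Cut the $x$-axis midway between neighbouring points $x_j$. In the piece containing $x_j$, the quantity $|e_l|$ is exponentially large in $|t|$ if $x_l<x_j$, and exponentially small if $x_l>x_j$. Since $e_j$ is imaginary, $|1+e^\Delta e_j|$ is comparable with $1+|e_j|$ for any fixed real $\Delta$. Therefore, uniformly in this piece, $F$ equals a monomial of constant phase times $(1+e^{\Delta_j^\pm}e_j)[1+O(e^{-\varepsilon|t|})]$. Here $\varepsilon>0$ and
\[
\Delta_j^+=\sum_{l<j}\ln\gamma_{jl}^2,\qquad \Delta_j^-=\sum_{l>j}\ln\gamma_{jl}^2.
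\]
Matching the constant phases at the cuts we get, uniformly in $n$,
\be
\theta_n=\sum_{j=1}^N4\sigma_j\arctan e^{k_jn-\omega_jt-\xi_j+\Delta_j^\pm}+O(e^{-\varepsilon|t|}),
\qquad t\to\pm\infty.
\label{asy}
\ee
In particular, $Q=\sum\sigma_j$. By \eqref{EPN}, the kinks in \eqref{asy} account for all of the energy. Thus {\it any number of kinks and antikinks with distinct velocities collide elastically.} Only their positions are shifted.

Complex-conjugate pairs of parameters give breathers. For example, $\omega_{1,2}=\pm i\Omega$ with $0<\Omega<1$ yields
\be
\theta_n=4\arctan\left[\frac{\sinh k}{h\Omega}\,\frac{\cos\Omega t}{\cosh(kn-\xi)}\right],
\qquad 2\sinh\frac k2=h\sqrt{1-\Omega^2}.
\label{breather}
\ee
If $\re\omega_1\ne0$, the breather travels with the velocity $h\re\omega_1/\re k_1$.

\section{Stability of kinks and multikinks}
\label{Stab}

Fix distinct real $\omega_1,\dots,\omega_N$ and signs $\sigma_1,\dots,\sigma_N$. Let ${\cal M}$ be the set of the corresponding $N$-kink states, with arbitrary positions $\xi_1,\dots,\xi_N$. In this section we prove the following.

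{\it For each $Y^0\in{\cal M}$ there are constants $C$ and $\delta_0>0$ such that every solution $Y(t)$ of Eq.\eqref{eq} with $\|Y(0)-Y^0\|\le\delta_0$ satisfies}
\be
\sup_{t\in\mathbb R}\ \inf_{Y'\in{\cal M}}\|Y(t)-Y'\|\le C\,\|Y(0)-Y^0\|.
\label{stab}
\ee

We remove one kink by a B\"acklund transformation, let the remaining field evolve, and then restore the kink. This strategy has been used for Toda solitons \cite{MP}, and for the kink \cite{HW} and the two-soliton solutions \cite{MuP} of Eq.\eqref{sG}. The main issue is that the last step must be uniform in the positions of all the kinks.

\subsection{The B\"acklund transformation}
\label{BT}

Take a real $\omega$, let $\lambda=\lambda(\omega)$ be the corresponding point with $z>1$, and put
\[
K(u,w)=s\cos2u\cos2w+\nu\sin2u\sin2w.
\]
Note that $|K|\le s<c$. Let $X=(u,v)$ be a state on the integers, and $Y=(w,p)$ a state on the half-integers. Abbreviate $w_{n\pm1/2}$ to $w_\pm$. We write $X\xrightarrow{\omega}Y$ if $Q(Y)-Q(X)$ is odd and, for all $n$,
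\begin{subequations}
\label{B}
\begin{align}
w_+&=w_-+\arctan\frac{hv_n-\frac12K_w(u_n,w_-)}{c-K(u_n,w_-)},
\label{Ba}\\
u_{n+1}&=u_n+\arctan\frac{hp_{n+1/2}+\frac12K_u(u_n,w_+)}{c+K(u_n,w_+)}.
\label{Bb}
\end{align}
\end{subequations}
This is a version, adapted to our real form, of the known link between Eq.\eqref{toda} and Yamilov's Volterra-type chain \cite{Y,AS}.

The maps \eqref{B} have a linear interpretation. The real-linear map
\[
L_\lambda(u,v)\psi=(c+ihv)\psi+(s\cos2u+i\nu\sin2u)\bar\psi
\]
has the determinant $D$ and satisfies $e^{-iw}L_\lambda e^{iw}=c+K+i(hv+\frac12K_w)$. Replacing $\lambda$ by $\hat\lambda$ changes the sign of $K$. Thus \eqref{Ba} is the action of $L_{\hat\lambda}(u_n,v_n)$ on directions in the plane, and \eqref{Bb} is that of $L_\lambda(w_+,p_{n+1/2})$. For the solutions \eqref{sol}, $M_\lambda=|F|^2L_\lambda$.

We first show that {\it the relation $X\xrightarrow{\omega}Y$ is preserved in time.} Put $H_\pm=c\pm K(u_n,w_\pm)$ and $S=1/\cos^2(w_+-w_-)$. Solving \eqref{B} for the velocities, and using \eqref{trig}, we get
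\be
\begin{gathered}
hv_n=H_\pm\tan(w_+-w_-)+\tfrac12K_w(u_n,w_\pm)\equiv U(u_n,w_-,w_+),\\
hp_{n+1/2}=H_+T_n-\tfrac12\partial_uH_+,\qquad
hp_{n-1/2}=H_-T_{n-1}+\tfrac12\partial_uH_-.
\end{gathered}
\label{first}
\ee
The two signs in the first line give the same function $U$. Therefore $\partial U/\partial w_\pm=\pm H_\mp S$, and the map \eqref{Ba} has the derivative
\be
dw_+/dw_-=H_+/H_-.
\label{der}
\ee
By the linear interpretation, this derivative also equals $D_n/|L_{\hat\lambda}e^{iw_-}|^2=D_n/(H_-^2S)$. We conclude that
\be
D_n=1+U^2+m^2\sin^22u_n=H_+H_-S
\label{fact}
\ee
identically in $u_n$ and $w_\pm$.

Now regard \eqref{first}, with $v=\dot u$ and $p=\dot w$, as a first-order system for $u$ and $w$. Since $|K_u|+|K_w|\le C(|\sin2u|+|\sin2w|)$, its vector field is smooth with values in $\ell^2$, and so it has local solutions. Along such a solution, by \eqref{fact},
\begin{align*}
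h^2\ddot u_n=h\dot U&=UU_u+H_+H_-S\,(T_n-T_{n-1})-\tfrac12\partial_u(H_+H_-S)\\
&=D_n(T_n-T_{n-1})-m^2\sin4u_n.
\end{align*}
So $u$ solves Eq.\eqref{eq}. The same holds for $w$, because \eqref{B} is symmetric under the exchange of the two fields combined with $K\to-K$. By uniqueness for Eq.\eqref{eq}, the set of times at which two given solutions satisfy \eqref{B} is open. It is also closed, and the charges are constant. This proves the claim.

Next we check that the transformation connects multikinks. Let $\tilde F$ and $\tilde G$ belong to an $N$-kink with amplitudes $b_j$. Let $F$ and $G$ belong to the $(N-1)$-kink with amplitudes $\gamma_j(\lambda_N)b_j$, $j<N$. Directly from \eqref{F},
\be
\tilde F(x)=G(x,\hat\lambda_N)+e_NG(x,\lambda_N),\qquad F(x)=\tilde G(x,\lambda_N).
\label{link}
\ee
Since $e_N$ is imaginary, the identity \eqref{Z0} for $F$ shows that $L_{\hat\lambda_N}$ takes $\tilde F(n-\frac12)$ to a positive multiple of $\tilde F(n+\frac12)$. This is \eqref{Ba} for $u=\arg F$ and $w=\arg\tilde F$. The identity \eqref{Z0} for $\tilde F$, taken at $\lambda=\lambda_N$, is \eqref{Bb}. The charges differ by an odd number, so the two solutions are related by $\xrightarrow{\omega_N}$.

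A shift of the lattice only rescales the $b_j$. We may therefore place ${\cal M}$ on the half-integers. We denote by ${\cal M}'$ the family of $(N-1)$-kinks on the integers which corresponds to it under \eqref{link}.

\subsection{Removing a kink}
\label{Remove}

Let $X^0\in{\cal M}'$ correspond to $Y^0$. We claim that {\it if $\delta=\|Y-Y^0\|$ is small, there are $X$ and $\omega$ such that}
\be
X\xrightarrow{\omega}Y,\qquad \|X-X^0\|+|\omega-\omega_N|\le C\delta.
\label{removed}
\ee

Write \eqref{Bb} as $\Phi(u,\omega,Y)=0$, where $\Phi_n$ is its left-hand side minus its right-hand side. Near $(u^0,\omega_N,Y^0)$, $\Phi$ is a smooth map into $\ell^2$. By the analogue of \eqref{der}, its derivative in $u$ at this point is
\[
({\cal A}\eta)_n=\eta_{n+1}-\mu_n\eta_n,\qquad
\mu_n=\frac{c-K(u^0_{n+1},w^0_+)}{c+K(u^0_n,w^0_+)}>0.
\]
As $n\to\pm\infty$ we have $K\to\mp s$ and $\mu_n\to e^{\pm k_N}$. Nonzero solutions of ${\cal A}\eta=0$ therefore grow at both ends. For $f\in\ell^2$, the equation ${\cal A}\eta=f$ has exactly one square-summable solution on each half-line, and the two must agree at $n=0$. Hence ${\cal A}$ is injective, and its range is closed and of codimension one.

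We show that $\Phi_\omega$ is not in this range. By \eqref{Z0} for $\tilde F$, the sequence $\arg\tilde G(n,\lambda(\omega))$ continues to solve \eqref{Bb}, with $Y=Y^0$, when $\omega$ is varied. Its derivative at $\omega_N$,
\[
\tilde\eta_n=\im\left[\partial_\omega\tilde G(n,\lambda_N)/F(n)\right],
\]
satisfies ${\cal A}\tilde\eta=-\Phi_\omega$ and tends to zero as $n\to-\infty$. Any square-summable solution would have to coincide with $\tilde\eta$.

Write $\tilde G=A+\gamma_Ne_NB$ as before. At $\lambda_N$ we have $\gamma_N=0$ and $\partial_\omega\gamma_N=h/(2\sinh k_N)$, so that
\[
\tilde\eta_n=\im\frac{\partial_\omega A}{F}+\frac{h}{2\sinh k_N}\im\frac{e_NB}{F}.
\]
As $n\to+\infty$, the first term stays bounded and $B/F\to\prod_{j<N}\gamma_{jN}^2>0$, while $e_N$ is imaginary and unbounded. Thus $\tilde\eta\notin\ell^2$.

It follows that the derivative of $\Phi$ in $(u,\omega)$ is an isomorphism from $\ell^2\times\mathbb R$ to $\ell^2$. The implicit function theorem gives $u$ and $\omega$ as smooth functions of $Y$. Defining $v$ by the first line of \eqref{first}, we obtain \eqref{removed}.

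\subsection{Restoring the kink}
\label{Restore}

Our second claim is the following. {\it Let $X^1\in{\cal M}'$, let $\|X-X^1\|+|\omega-\omega_N|\le\delta$ with $\delta$ small, and let $X\xrightarrow{\omega}Y$. Then $\|Y-Y^1\|\le C\delta$ for some $N$-kink $Y^1$ related to $X^1$ by \eqref{link}. The constant $C$ and the required smallness of $\delta$ do not depend on $X^1$.}

Let $F$, $G$ and $\tau$ belong to $X^1$. The function $\tau$ is a polynomial in the real variables $\epsilon_j=-ie_j$, $j<N$, of degree at most two in each. So $\tau/\prod(1+\epsilon_j^2)$ extends continuously to the torus $(\mathbb R\cup\infty)^{N-1}$. Suppose that the infinite variables are those with $j\in J$. By \eqref{F}, the limiting value is a positive multiple of the function $\tau$ of the remaining kinks, with $e_l$ replaced by $e_l\prod_{j\in J}\gamma_{jl}^2$. This is positive by section \ref{Reg}. By compactness, $\tau\ge C^{-1}\prod(1+\epsilon_j^2)$.

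On the other hand, $|G|^2\le C\prod(1+\epsilon_j^2)$ at $\lambda_N$ and at $\hat\lambda_N$. Hence the vectors
\[
f_x=G(x,\hat\lambda_N)/\sqrt{\tau(x)},\qquad g_x=iG(x,\lambda_N)/\sqrt{\tau(x)}
\]
are bounded uniformly in $x$ and $X^1$. By \eqref{W} they span unit area, and so they form a uniformly nondegenerate basis of the plane.

For half-integer $x$, define $\beta_x\in\mathbb R\cup\infty$ by requiring $e^{iw_x}$ to be parallel to $f_x+\beta_xg_x$. As $x\to\pm\infty$, $f_x$ becomes parallel to $F(x)$, and $g_x$ perpendicular to it. Since $Q(Y)-Q(X)$ is odd, $\beta_x$ tends to $0$ on the left and to $\infty$ on the right.

If $(X,\omega)$ were equal to $(X^1,\omega_N)$, the map \eqref{Ba} would be $\beta_{x+1}=e^{k_N}\beta_x$, by \eqref{Z0}. In general, therefore,
\[
\arctan\beta_{x+1}=\arctan(e^{k_N}\beta_x)+O(\delta)\pmod\pi,
\]
uniformly in $x$ and $X^1$. Let $x_0$ be the first site with $|\beta_x|\ge1$. For small $\delta$ we then have $1\le|\beta_{x_0}|\le2e^{k_N}$. Choose $b_N$ so that $e_N(x_0)=i\beta_{x_0}$, and let $Y^1=(w^1,p^1)$ be the $N$-kink given by \eqref{link}. By construction, $w^1_{x_0}=w_{x_0}$ modulo $\pi$.

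Let ${\cal A}'$ be the linearisation of \eqref{Ba} in $w$ about $(X^1,\omega_N,w^1)$. It is a first-order difference operator of the same form as ${\cal A}$. It annihilates the sequence
\[
\eta^0_x=b_N\frac{\partial w^1_x}{\partial b_N}=\frac{\beta^1_x}{|f_x+\beta^1_xg_x|^2},
\qquad \beta^1_x=\beta_{x_0}e^{k_N(x-x_0)}.
\]
Since the basis is uniformly nondegenerate, $|\eta_x^0|$ lies between two fixed positive multiples of $e^{-k_N|x-x_0|}$. Restrict ${\cal A}'$ to sequences with $\eta_{x_0}=0$. The kernel of its inverse is $\eta^0_x/\eta^0_{y+1}$ for $x_0\le y<x$, is $-\eta^0_x/\eta^0_{y+1}$ for $x\le y<x_0$, and vanishes otherwise. This kernel is bounded by $Ce^{-k_N|x-y|}$, so the inverse is uniformly bounded on $\ell^2$.

Now substitute $w^1+\eta$ into \eqref{Ba}, with the actual $X$ and $\omega$. The first and second derivatives of the right-hand side are uniformly bounded. Its derivative in $\omega$ is bounded by $C(|v_n|+|\sin2u_n|+|\sin2w_-|)$, whose norm is controlled by \eqref{apriori} and \eqref{EPN}. So the equation takes the form
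\[
{\cal A}'\eta={\cal R}(\eta),\qquad \|{\cal R}(0)\|\le C\delta,
\]
where ${\cal R}$ has the Lipschitz constant $C(\delta+\varrho)$ on the ball $\|\eta\|\le\varrho$. The contraction principle gives a solution with $\eta_{x_0}=0$ and $\|\eta\|\le C\delta$.

The map \eqref{Ba} is invertible and commutes with the shift by $\pi$. Hence $w-w^1-\eta$ is a constant multiple of $\pi$, and the limit $x\to-\infty$ shows that it is zero. Thus $\|w-w^1\|\le C\delta$. The second line of \eqref{first} then gives $\|p-p^1\|\le C\delta$, and the claim follows.

\subsection{Induction on the number of kinks}

For $N=0$, the estimate \eqref{stab} is Eq.\eqref{vac}. Assume that it holds for $N-1$, and let $\delta=\|Y(0)-Y^0\|$ be small. Section \ref{Remove} provides $X(0)$ and $\omega$ satisfying \eqref{removed}. By the inductive assumption, $X(t)$ stays within $C\delta$ of ${\cal M}'$. By section \ref{BT}, $X(t)\xrightarrow{\omega}Y(t)$ for all $t$.

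Section \ref{Restore} now gives, for each $t$, an $N$-kink $Y^1$ with $\|Y(t)-Y^1\|\le C\delta$, where $C$ is independent of $t$. The first $N-1$ signs of $Y^1$ are $\sigma_1,\dots,\sigma_{N-1}$ by construction. The last one is $\sigma_N$, because $Q(Y^1)=Q(Y(t))=\sum\sigma_j$. Hence $Y^1\in{\cal M}$, and \eqref{stab} is proved.

\section{Concluding remarks}
\label{Concl}

For every spacing $h>0$, the discretisation \eqref{new} has the following properties.

\begin{itemize}
\item
It is Hamiltonian and conserves the energy \eqref{E} and the momentum \eqref{P}. Its finite-energy solutions exist for all time.

\item
It carries all the sliding kinks \eqref{kink} of Ref.\cite{BvH}. These kinks and their antikinks are the only states of odd charge that attain the bound \eqref{bound}.

\item
It has the nonsingular $N$-soliton solutions \eqref{F}--\eqref{sol}. They describe elastic collisions of kinks and antikinks, as well as standing and travelling breathers.

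\item
The kink of any velocity, and the multikink with any distinct velocities and any signs, are orbitally stable. The estimate \eqref{stab} is linear in the perturbation and holds before, during and after the collisions.
\end{itemize}

The coupling in Eq.\eqref{new} depends on $\dot\theta_n^2$. A factor of this kind was used by Zakrzewski \cite{Z} to obtain a single sliding velocity. It also occurs in Hirota's self-dual network \cite{H2}, to which Eq.\eqref{new} reduces when the two substrate terms are dropped. This dependence places the model outside the class of standard discretisations, which cannot conserve both the energy and the usual lattice momentum \cite{DKY}. We make no claim about chains with velocity-independent forces.

Barashenkov and van Heerden concluded from Eq.\eqref{old} that sliding at all velocities does not require integrability. Our results are consistent with this. One family of kinks can belong to two different lattices, and the outcome of a collision depends on which lattice is chosen.

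Finally, the stability proved here is orbital, and the constants in \eqref{stab} may depend on $h$. We have not addressed asymptotic stability, uniformity as $h\to0$, or the stability of the breathers.

\end{document}
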